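# NONLINEAR MAGNETOHYDRODYNAMICS IN THE INFLATIONARY UNIVERSE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The full equations of ideal relativistic magnetohydrodynamics (MHD) are analysed for a Zel'dovich fluid ($p=\rho$) in an inflating universe, without symmetry assumptions. Every solution with nonzero cross helicity has a finite lifetime, whatever its amplitude. Near a uniform magnetic field there are exactly two possibilities. Generically the fluid accelerates along the field lines and cavitates, without forming shocks. The remaining solutions last forever and depend on five free functions instead of six. A generic perturbation of amplitude $\epsilon$ lasts until the scale factor is of order $\epsilon^{-1/2}$, a standing Alfvén wave lasts until order $\epsilon^{-1}$, and a perpendicular magnetosonic wave lasts forever. The leading coefficients are determined. The alternative and the generic lifetime persist for the coupled Einstein–MHD equations.

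## 1 Introduction

If galactic magnetic fields descend from a primordial seed, it matters how a magnetized plasma behaves during inflation. Brevik and Sandvik [1] studied a perfectly conducting Zel'dovich fluid with a uniform field and a cosmological constant $\Lambda>0$. Assuming small amplitudes, slow motions and short wavelengths, they obtained three modes: a luminal sound wave, a practically frozen Alfvén wave, and a superluminal magnetosonic wave, which they rejected as unphysical.

Cosmological MHD has also been studied extensively by linearization, special solutions and simulation [2–4]. A rigorous nonlinear theory has been developed for *unmagnetized* fluids with $p=w\rho$ and $\Lambda>0$. The Friedmann solutions are future stable for $0\le w\le 1/3$ [5]. For $1/3<w<1$ on a fixed background, tilted flows are stable [6], whereas near a fluid at rest the fractional density gradient can diverge at infinite time [7]. References [8, 9] survey the present position.

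The closest result is due to Fournodavlos [10]. He showed that for irrotational perturbations with $w=1$ the fluid velocity can cease to be timelike in finite time. That analysis rests on the wave equation for the velocity potential. No such potential exists once there is vorticity or a Lorentz force, and we know of no corresponding theorem for a magnetized fluid.

Our purpose is to determine the nonlinear evolution of the model of [1]. Two observations make this possible. First, for $p=\rho$ the conserved cross helicity is bounded by the energy, which redshifts away. This limits the lifetime at any amplitude (Theorem 1). Second, with the cross helicity density as an additional unknown, the equations remain regular when the density vanishes and the Lorentz factor diverges. This lets us follow small perturbations to their end (Theorem 2), classify those that survive (Theorem 3), and compute the lifetimes (Theorem 4). The Appendix includes self-gravity (Theorem 5).

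We use Heaviside–Lorentz units, with the speed of light equal to 1. The notation $X\lesssim Y$ means $X\le CY$, where $C$ may depend on the background but not on time or amplitude.

## 2 The de Sitter–Zel'dovich background

The line element is $ds^2=-dt^2+R^2(t)\,dx^2$, where $x$ lies in a periodic box $\mathbb T^3$ of any size and $R(0)=1$. As in [1], the metric is not perturbed, and

$$\frac{\dot R^2}{R^2}=H_\Lambda^2+\frac{8\pi G}{3}\frac{\rho_0}{R^6},\qquad H_\Lambda=\sqrt{\Lambda/3}. \tag{1}$$

Only the inequality $\dot R\ge H_\Lambda R$ will be used. A prime denotes the derivative with respect to conformal time, $d\tau=dt/R$, and $\mathcal H=R'/R$. Since $d\tau\le dR/(H_\Lambda R^2)$, the whole future is a finite interval $0\le\tau<\tau_\infty$, and

$$\int_\tau^{\tau_\infty}R^a\,d\tau\lesssim R^{a-1}\quad(a<1),\qquad \int_0^\tau R\,d\tau\lesssim\ln R. \tag{2}$$

We write $R_1=R(\tau_1)$, and so on.

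## 3 Magnetohydrodynamics of the Zel'dovich fluid

### 3.1 Balance equations

The equations are $dF=0$, $F_{\mu\nu}u^\nu=0$ and $\nabla_\mu T^{\mu\nu}=0$, where $T^{\mu\nu}=2\rho u^\mu u^\nu+\rho g^{\mu\nu}+T^{\mu\nu}_{\rm em}$. A solution is *physical* while it is $C^1$, $\rho>0$ and $u$ is timelike.

Let $b^\mu$ be the magnetic field in the rest frame. Then $dF=0$ reads $\nabla_\mu(u^\mu b^\nu-u^\nu b^\mu)=0$, which implies $\nabla_\mu b^\mu=b_\nu u^\mu\nabla_\mu u^\nu$. The Lorentz force is orthogonal to $u$ and $b$. The projections of $\nabla_\mu T^{\mu\nu}=0$ on these two vectors therefore give

$$\nabla_\mu(\sqrt{2\rho}\,u^\mu)=0,\qquad \nabla_\mu(\sqrt{2\rho}\,b^\mu)=0. \tag{3}$$

The first equation can replace the energy equation. The second is the known conservation law for cross helicity [11].

Let $v$ and $B/R^2$ be the velocity and magnetic field measured by comoving observers, and let $\gamma$ be the Lorentz factor. Define

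$$\begin{gathered}n=R^2\gamma\sqrt{2\rho},\qquad W=n^2+B^2,\qquad M=Wv-(v\cdot B)B,\\ c=n\,v\cdot B,\qquad D=Rn,\qquad Q=c/R.\end{gathered} \tag{4}$$

The induction and momentum equations are

$$B'+\partial_j(v_jB-B_jv)=0,\qquad \nabla\cdot B=0,\qquad M_i'+\partial_j\Pi_{ij}=0, \tag{5}$$

with

$$\begin{aligned}\Pi_{ij}&=Wv_iv_j-(v\cdot B)(v_iB_j+v_jB_i)-(1-v^2)B_iB_j+P\delta_{ij},\\ P&=\tfrac12\left[W(1-v^2)+(v\cdot B)^2\right].\end{aligned} \tag{6}$$

Equations (3) become

$$D'+\nabla\cdot(Dv)=0, \tag{7}$$

$$Q'+R^{-2}\,\nabla\cdot\left\{D\left[(1-v^2)B+(v\cdot B)v\right]\right\}=0. \tag{8}$$

### 3.2 A regular form of the equations

We now treat $c$ as an independent unknown. Enlarging a system by one of its conservation laws is a device used by Brenier [12] for the Born–Infeld equations. Introduce the vectors in $\mathbb R^4$

$$\mathbf B=(B,n),\qquad \mathbf M=(M,-c),\qquad \mathbf V=\mathbf M/W,\qquad \mathbf G=(1-|\mathbf V|^2)\mathbf B. \tag{9}$$

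Thus $W=|\mathbf B|^2$. We write $V$ for the first three components of $\mathbf V$, and sum $j$ from 1 to 3. With $P=\frac12W(1-|\mathbf V|^2)$, consider the system

$$\begin{aligned}\mathbf B'+\partial_j(V_j\mathbf B)-B_j\partial_j\mathbf V&=-\mathcal H\,(0,B_4),\\ \mathbf M'+\partial_j(V_j\mathbf M)+(\nabla P,0)-B_j\partial_j\mathbf G&=+\mathcal H\,(0,M_4).\end{aligned} \tag{10}$$

For $U=(\mathbf B,\mathbf M)$ it has the form

$$U'+A_j(U)\partial_jU=\mathcal HJU,\qquad J={\rm diag}(0,0,0,-1,0,0,0,1). \tag{11}$$

When $n=c=0$ it is force-free electrodynamics [13]. The full system can be viewed as force-free electrodynamics with one extra space dimension, in the spirit of the string-fluid picture of MHD [14]. It has three properties.

*Symmetry.* We follow Godunov [15]. On $\Omega=\{\mathbf B\ne0,\ |\mathbf V|<1\}$, the energy density $\mathcal E=\frac12(W+|\mathbf M|^2/W)$ has gradient $\omega=(\mathbf G,\mathbf V)$. Its Legendre transform is $P=|\mathbf G|^2/2f$, where $f=1-|\mathbf V|^2$, so that $P_\omega=U$. The second variation

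$$\delta^2P=f^{-1}\,|\delta\mathbf G-\mathbf G\,\delta f/f|^2+f^{-2}|\mathbf G|^2|\delta\mathbf V|^2$$

is positive definite. The left side of (10) equals $P_{\omega\omega}\omega'+[(V_jP)_{\omega\omega}-B_j\Sigma]\,\partial_j\omega$, where the symmetric matrix $\Sigma$ interchanges $\mathbf G$ and $\mathbf V$. Hence $S=\mathcal E_{UU}=P_{\omega\omega}^{-1}$ is positive and each $SA_j$ is symmetric.

The standard theory [16] now applies. Data in $H^4$ give a unique local solution, which depends continuously on them. It continues as long as it stays in a compact subset of $\Omega$ with bounded gradient.

*Constraints.* Put $\chi=\mathbf B\cdot\mathbf M$. From (10) and $dP=\mathbf B\cdot d\mathbf G+\mathbf M\cdot d\mathbf V$ we get

$$(\nabla\cdot B)'+\nabla\cdot(V\,\nabla\cdot B)=0,\qquad \chi'+V\cdot\nabla\chi+2\chi\,\nabla\cdot V=0. \tag{12}$$

So the conditions $\nabla\cdot B=0$ and $\chi=0$ propagate. They are imposed from now on.

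*Equivalence.* For $n>0$ and $\chi=0$, the relations (4) are inverted by

$$nv=(nM+cB)/W,\qquad 2\rho=R^{-4}n^2(1-v^2). \tag{13}$$

With $\lambda=v\cdot B/W$ one has $\mathbf V=(v,0)-\lambda\mathbf B$ and $|\mathbf V|^2=v^2-\lambda^2W$. The two definitions of $P$ then agree, and substitution gives

$$\begin{gathered}V_j\mathbf B-B_j\mathbf V=v_j\mathbf B-B_j(v,0),\qquad V_jM_i-B_jG_i+P\delta_{ij}=\Pi_{ij},\\ B_jG_4-V_jM_4=n\left[(1-v^2)B_j+(v\cdot B)v_j\right].\end{gathered}$$

Thus (10) is exactly (5), (7) and (8) when $n>0$ and $|v|<1$. Unlike the usual form of the equations, it does not degenerate as $n\to0$ or $|v|\to1$ within $\Omega$.

### 3.3 Energy and cross helicity

In this subsection the metric is arbitrary, so it may include the back-reaction of the matter. Take a foliation by closed slices with lapse $N$ and second fundamental form $K$. Let the eigenvalues of $K$ be $K_1\le K_2\le K_3$, with $K_3\ge0$. All fields here are those measured by the normal observers. Put

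$$E_{\rm tot}=\int T_{00}\,dV,\qquad \mathcal C=\int\gamma\sqrt{2\rho}\;v\cdot B\,dV.$$

By (3), $\mathcal C$ is constant. Since $T_{00}\ge 2\rho\gamma^2v^2+B^2/2$, we have $|\mathcal C|\le E_{\rm tot}$.

The energy balance is

$$\dot E_{\rm tot}=-\int\left(NK_{ij}T^{ij}+T^{0i}\partial_iN\right)dV.$$

The fluid contributes at least $2\rho\gamma^2v^2K_1+\rho\,{\rm tr}K$ to $K_{ij}T^{ij}$, and its energy density is $2\rho\gamma^2v^2+\rho$. The field contributes at least $({\rm tr}K-2K_3)T^{\rm em}_{00}$. Hence $K_{ij}T^{ij}\ge(K_1+K_2-K_3)T_{00}$. The momentum density is at most $T_{00}$ in magnitude. Therefore $\dot E_{\rm tot}\le-\mu E_{\rm tot}$, where

$$\mu(t)=\min_x\left[N(K_1+K_2-K_3)-|\nabla N|\right].$$

**Theorem 1.** *A solution of any amplitude with $\mathcal C\neq0$ can be physical on $[0,t]$ only if*

$$\int_0^t\mu\,dt\le\ln\frac{E_{\rm tot}(0)}{|\mathcal C|}. \tag{14}$$

*In the universe of Section 2 this reads $R\le E_{\rm tot}(0)/|\mathcal C|$.*

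In that universe, $\mathcal C=\int Q\,d^3x$. Replacing $v$ by $v+sB$ at fixed $n$ and $B$ changes the initial value of $\mathcal C$ by $s\int nB^2d^3x$. The theorem therefore applies to an open dense set of data.

## 4 Magnetohydrodynamic waves

### 4.1 Linear modes

Fix $B_0,D_0>0$. The uniform solution $\bar U$ has $B=B_0e_z$, $\bar n=D_0/R$ and $\mathbf M=0$. Put $\bar W=B_0^2+\bar n^2$.

At $\bar U$ the characteristic speeds of the constrained system are the standard relativistic ones [17] for unit sound speed. They are $1$ and $v_A|\cos\vartheta|$, where $\vartheta$ is the angle to the field and

$$v_A^2=\frac{B_0^2}{B_0^2+D_0^2R^{-2}}. \tag{15}$$

This known result amends [1] in two respects. The magnetosonic wave is exactly luminal; the excess found in [1] comes from omitting the inertia of the field, the term $B^2$ in $W$. Also, the Alfvén speed is not constant but rises towards 1.

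### 4.2 Waves of finite amplitude

Let $\psi=U-\bar U$ and $\|\psi(0)\|_{H^4}\le\epsilon$. Then $\psi'+A_j(U)\partial_j\psi=\mathcal HJ\psi$. We let the highest norm grow and recover the low norms by interpolation, as is done near big bang singularities in [18].

Fix a small $\delta$, and consider a time interval on which

$$|v|<1,\qquad \|\psi\|_{W^{1,\infty}}\le\delta,\qquad |D-D_0|\le\delta. \tag{16}$$

Since $B_0>0$, $U$ stays in a fixed compact subset of $\Omega$.

*Highest norm.* Put $\mathcal N^2=\sum_{|\alpha|\le4}\int\partial^\alpha\psi\cdot S(U)\partial^\alpha\psi$. Integration by parts and the Moser commutator estimate [16] give

$$(\mathcal N^2)'=\mathcal H\sum_\alpha\int\partial^\alpha\psi\cdot\Xi(U)\,\partial^\alpha\psi+O(\mathcal N^2),\qquad \Xi=SJ+JS+S_U[JU].$$

On the background, $\bar S={\rm diag}(I_4,I_4/\bar W)$ and $S_U[J\bar U]={\rm diag}(0,2\bar n^2\bar W^{-2}I_4)$. Hence

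$$-2\bar S\le\Xi(\bar U)\le2(1+\bar n^2/\bar W)\,\bar S. \tag{17}$$

Moreover $\Xi(U)=\Xi(\bar U)+O(\delta)$, and $\int\mathcal H\bar n^2d\tau\le D_0^2/2$. Gronwall's inequality gives

$$\|\psi\|_{H^4}\lesssim\epsilon R^{1+C\delta}\le\epsilon R^{9/8} \tag{18}$$

for a suitably small $\delta$.

*Low norms.* We use the Gagliardo–Nirenberg inequality

$$\|f\|_{W^{j,\infty}}\lesssim\|f\|_\infty^{1-2j/5}\,\|f\|_{H^4}^{2j/5},\qquad j=1,2.$$

It gives $\|\psi\|_{W^{2,\infty}}\lesssim\epsilon^{4/5}R^{9/10}$. The equations for $B$ and $M$ do not contain $\mathcal H$. By (2), for $\tau_1<\tau_2$,

$$\|(B,M)(\tau_2)-(B,M)(\tau_1)\|_{W^{1,\infty}}\lesssim\epsilon^{4/5}R_1^{-1/10}. \tag{19}$$

The only growing source term in (10) is the one for $c$, and here the condition $|v|<1$ enters. It implies $|c|\le n|B|\lesssim1/R$. Also $|n-\bar n|\le\delta/R$. Interpolation with (18) yields

$$\|(n-\bar n,\,c)\|_{W^{1,\infty}}\lesssim R^{-3/5}(\epsilon R^{9/8})^{2/5}=\epsilon^{2/5}R^{-3/20}. \tag{20}$$

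Together, (19) and (20) give $\|\psi\|_{W^{1,\infty}}\lesssim\epsilon^{2/5}$.

The fluxes of $n$ and $c$ in (10) have the form $nf_1(U)+cf_2(U)$ with smooth $f_1,f_2$. Their divergences are therefore $O(\epsilon^{2/5}R^{-3/20})$. Thus $|D'|\lesssim\epsilon^{2/5}R^{17/20}$ and $|Q'|\lesssim\epsilon^{2/5}R^{-23/20}$, so that

$$|D(\tau_2)-D(\tau_1)|\lesssim\epsilon^{2/5}R_1^{-3/20},\qquad |Q(\tau_2)-Q(\tau_1)|\lesssim\epsilon^{2/5}R_1^{-43/20}. \tag{21}$$

For small $\epsilon$ this improves the last two conditions in (16). All these estimates consequently hold, and the solution continues, for as long as $|v|<1$. Either that is forever, and we put $R_*=\infty$, or $\max|v|$ first reaches 1 at some $\tau_*<\tau_\infty$.

*The velocity.* By (4), the part of $v$ perpendicular to $B$ is at most $|M|/W\lesssim\epsilon^{4/5}$. The parallel part is $R^2Q/(D|B|)$. Hence

$$\max|v|=\frac{R^2\max|Q|}{D_0B_0}+O(\epsilon^{2/5}). \tag{22}$$

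If $R_*=\infty$, then $|Q|\lesssim R^{-2}\to0$. So $\mathcal C=0$, and (21) gives $|Q|\lesssim\epsilon^{2/5}R^{-43/20}$.

If $R_*<\infty$, then $R_*^2\max|Q(\tau_*)|=D_0B_0+O(\epsilon^{2/5})$. By (21), replacing $Q(\tau)$ by $Q(\tau_*)$ in (22) costs only $O(\epsilon^{2/5})$. We have thus obtained:

**Theorem 2.** *For sufficiently small $\epsilon$, exactly one of the following occurs.*

*(a) The solution is physical for all time, $\mathcal C=0$, and $(B,M,D)$ converges uniformly to a limit $(B_\infty,M_\infty,D_\infty)$.*

*(b) The fluid cavitates at a finite $R_*$: at some point $|v|\to1$ and $\rho\to0$, while $U$ remains bounded in $H^4$.*

*In both cases, throughout the life of the solution,*

$$\max_x|v|=(R/R_*)^2+O(\epsilon^{2/5}). \tag{23}$$

*The data of type (b) are open and dense among small data.*

For the last assertion, (23) shows that type (b) is equivalent to $\max|v|>1/2$ at some time, which is an open condition. Density holds because $\mathcal C\ne0$ is dense.

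### 4.3 The surviving solutions

Let $U$ solve (11), and let $\tilde U$ solve it up to a residual $\mathcal R$. Suppose both lie within $\delta$ of $\bar U$ in $W^{1,\infty}$. The difference $\phi=U-\tilde U$ satisfies

$$\phi'+A_j(U)\partial_j\phi=\mathcal HJ\phi-[A_j(U)-A_j(\tilde U)]\partial_j\tilde U-\mathcal R.$$

Running the energy estimate backwards, with the lower bound in (17), gives

$$\|\phi(\tau_1)\|\lesssim\Big(\frac{R_2}{R_1}\Big)^{1+C\delta}\|\phi(\tau_2)\|+\int_{\tau_1}^{\tau_2}\Big(\frac R{R_1}\Big)^{1+C\delta}\|\mathcal R\|\,d\tau. \tag{24}$$

This holds in $L^2$. It also holds in $H^4$ if $U$ is bounded in $H^4$ and $\tilde U$ in $H^5$.

*Uniqueness.* Take two solutions of type (a) with the same limit. By (19) and (20), $\|\phi\|_{W^{1,\infty}}\lesssim R^{-1/10}$. Integrating the equations for $B$ and $M$ from $\tau_\infty$ shows that these components of $\phi$ are $O(R^{-11/10})$. By (21), the other two are $O(R^{-23/20})$. We may take $\delta=O(\epsilon^{2/5})$, so that $C\delta<1/10$. Letting $\tau_2\to\tau_\infty$ in (24) gives $\phi=0$.

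*Existence.* Let $(B_\infty,M_\infty,D_\infty)$ lie within a small distance $\eta$ of $(B_0e_z,0,D_0)$ in $H^5$, with $\nabla\cdot B_\infty=0$ and $M_\infty\cdot B_\infty=0$.

The subspace $n=c=0$ is invariant under (10), and there the right side vanishes. So the final values $(B_\infty,M_\infty)$ determine a force-free solution $U_F$ on the finite interval $[0,\tau_\infty]$, within $O(\eta)$ of the uniform field in $H^5$. Obtain $\tilde U$ from $U_F$ by setting $n=D_\infty/R$. It satisfies both constraints, and its residual

$$\mathcal R=A_j(\tilde U)\partial_j\tilde U-A_j(U_F)\partial_jU_F$$

is $O(\eta/R)$ in $H^4$.

Solve (10) backwards from $U(\tau_2)=\tilde U(\tau_2)$. By (24) and (2), $\|\phi\|_{H^4}\lesssim\eta R^{-2}$, uniformly in $\tau_2$. This bound also maintains the hypotheses of (24) down to $\tau=0$. As $\tau_2\to\tau_\infty$, a subsequence converges on compact time intervals to a solution with the same bound. For it $c=O(\eta R^{-2})$ and $D=D_\infty+O(\eta/R)$, so (13) gives $|v|\lesssim\eta$. The solution is therefore physical for all time.

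**Theorem 3.** *A solution of type (a) is determined by its limit. Every triple $(B_\infty,M_\infty,D_\infty)$ that is sufficiently close to $(B_0e_z,0,D_0)$ in $H^5$, with $\nabla\cdot B_\infty=0$ and $M_\infty\cdot B_\infty=0$, is such a limit.*

These triples contain five free functions, whereas general data contain six.

### 4.4 Lifetimes of the modes

Consider data $\psi(0)=\epsilon\psi_1(0)+O(\epsilon^2)$ in $H^4$, and let $\psi_1$ solve the linearized system. By (17), the linearized propagator from $\tau_1$ to $\tau_2$ has norm $\lesssim R_2/R_1$ in every $H^s$. Hence the linearization $Q_1$ of $Q$ obeys $|Q_1'|\lesssim R^{-1}\|\nabla\psi_1\|_\infty\lesssim1$, and

$$Q_1=q(x)+O(1/R)$$

for some function $q$, which depends linearly on the data.

Put $L=\ln(1/\epsilon)$, and consider $R\le\min(R_*,\epsilon^{-2})$. Taking $\delta=O(\epsilon^{2/5})$ in (18) gives $\|\psi\|_{H^4}\lesssim\epsilon R$. The remainder $r=\psi-\epsilon\psi_1$ solves the linearized system with source $-[A_j(U)-A_j(\bar U)]\partial_j\psi$, which is $O(\epsilon^2R^2)$ in $H^3$. Duhamel's formula and (2) give

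$$\|r\|_{H^3}\lesssim\epsilon^2RL,\qquad Q=\epsilon q+O(\epsilon/R)+O(\epsilon^2L). \tag{25}$$

Suppose $q\not\equiv0$. Since $|Q|\lesssim R^{-2}$, (25) forces $R_*\lesssim\epsilon^{-1/2}$. Since $|Q|\lesssim\epsilon$, (22) forces $R_*\gtrsim\epsilon^{-1/2}$. Evaluating (22) at $R_*$ then gives

$$R_*=\left(\frac{D_0B_0}{\epsilon\max|q|}\right)^{1/2}\left[1+O(\epsilon^{2/5})\right]. \tag{26}$$

We now turn to the three modes. In the first two, $\rho$ and $B$ initially have their uniform values, and $k$ is a wave number that fits the box.

*Sound wave.* Take $v=\epsilon\cos kz\;e_z$ initially. Linearizing (7) and (8) gives $Q_1=D_0B_0Y_s(\tau)\cos kz$, with

$$(R^2Y_s')'+k^2R^2Y_s=0,\qquad Y_s(0)=1,\quad Y_s'(0)=0. \tag{27}$$

Because $R$ increases, this is equivalent to a Volterra equation with bounded kernel on $[0,\tau_\infty]$. So $Y_s(\tau_\infty)$ is an entire function of $k$, equal to 1 at $k=0$. For $R=e^{H_\Lambda t}$ it equals $(H_\Lambda/k)\sin(k/H_\Lambda)$. In particular, $q\equiv0$ holds only on a closed proper subspace of the linearized data.

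*Alfvén wave.* Take $v=\epsilon\cos kz\;e_x$ initially. To first order $v_x=\epsilon f\cos kz$ and $B_x=-\epsilon B_0\beta\sin kz$, where

$$(\bar Wf)'=-kB_0^2\beta,\qquad \beta'=kf,\qquad f(0)=1,\quad\beta(0)=0. \tag{28}$$

Here $\psi_1$ is bounded and $Q_1=0$, so the second order decides. To that order,

$$D=D_0\left[1+\epsilon^2\left(\tfrac14+\zeta\cos2kz\right)\right],\qquad Q=\epsilon^2D_0B_0Y_a\sin2kz.$$

Then (4) gives $v_z=\epsilon^2(R^2Y_a+\frac12f\beta)\sin2kz$, and (7), (8) become

$$\zeta'=-2kR^2Y_a-kf\beta,\qquad Y_a'=kR^{-2}(2\zeta-f^2),\qquad \zeta(0)=\tfrac14,\quad Y_a(0)=0. \tag{29}$$

As before, $Y_a(\tau_\infty)$ is entire in $k$. For small $k$ we have $f=f_0+O(k^2)$ with $f_0=\bar W(0)/\bar W\ge1$. Thus

$$Y_a(\tau_\infty)=-k\int_0^{\tau_\infty}R^{-2}\left(f_0^2-\tfrac12\right)d\tau+O(k^3),$$

which does not vanish identically.

To justify this expansion, let $\psi_2$ be the second-order Taylor coefficient of $\psi$, and take $R\le\min(R_*,L/\epsilon)$. By (25), $\|\psi\|_{H^3}\lesssim\epsilon L^2$. The difference $\psi-\epsilon\psi_1-\epsilon^2\psi_2$ solves the linearized system with data $O(\epsilon^3)$. Its source has $H^2$ norm

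$$\lesssim\|\psi\|_{H^3}^3+(\|\psi\|_{H^3}+\epsilon)\,\|r\|_{H^3}\lesssim\epsilon^3L^6R.$$

By Duhamel's formula the difference is itself $O(\epsilon^3L^6R)$ in $H^2$. The error in $Q$ is therefore $O(\epsilon^3L^6)=o(\epsilon^2)$. If $Y_a(\tau_\infty)\neq0$, the bound $|Q|\lesssim R^{-2}$ excludes $R_*>L/\epsilon$, and (22) determines $R_*$.

*Magnetosonic wave.* Take any small data independent of $z$, with $v_z=B_x=B_y=0$. For fields independent of $z$, the equations are invariant under reversing the signs of these three components. By uniqueness they remain zero. Then $Q\equiv0$, and (22) excludes cavitation.

**Theorem 4.** *Equation (26) holds whenever $q\not\equiv0$, which is the case for an open dense set of linearized data. For the sound and Alfvén waves above, and all $k$ outside a discrete set, as $\epsilon\to0$,*

$$R_*^{\rm sound}\sim\frac{1}{\sqrt{\epsilon\,|Y_s(\tau_\infty)|}},\qquad R_*^{\text{Alfvén}}\sim\frac{1}{\epsilon\sqrt{|Y_a(\tau_\infty)|}}. \tag{30}$$

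*Small perpendicular magnetosonic waves are physical for all time.*

## 5 Summary and final remarks

(1) A magnetized Zel'dovich fluid generically cannot survive unlimited inflation. At any amplitude it lasts at most $\ln(E_{\rm tot}(0)/|\mathcal C|)$ e-folds.

(2) Near a uniform field the mechanism is identified. The field keeps transverse motion small, but the parallel velocity grows as $R^2$ until the fluid cavitates. The exceptional solutions are described by Theorem 3.

(3) Up to additive constants, the sound wave lasts $\frac12\ln(1/\epsilon)$ e-folds and the Alfvén wave $\ln(1/\epsilon)$ e-folds. For $\epsilon=10^{-5}$ these numbers are about 6 and 12. Of the three modes of [1], the one that survives is the magnetosonic wave rejected there.

(4) The results have limits. The admissible size of $\epsilon$ depends on $B_0$, $D_0$, the expansion rate and the box. At large amplitude, Theorem 1 does not say how the breakdown occurs. Theorem 3 and the statements about individual modes are proved for the fixed metric only. What follows cavitation depends on physics beyond the law $p=\rho$.

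## Appendix A: Remarks on the self-gravitating case

We now impose Einstein's equations with the full $T_{\mu\nu}$ as source. We put $8\pi G=1$ and take smooth data on $\mathbb T^3$.

*Local existence.* By (12), each $A_j$ preserves the tangent spaces of $\{\chi=0\}$. Eliminating $c=M\cdot B/n$ thus leaves seven equations, symmetrized by the restriction of $S$. In curved spacetime we use the covariant balance laws, modified by the same multiples of ${\rm div}\,B$ as in (10). They have the same principal part in an orthonormal frame and contain only first derivatives of the metric. They therefore form a symmetric hyperbolic system together with Einstein's equations in harmonic gauge. As in (12), ${\rm div}\,B=0$ propagates. Hence $\nabla_\mu T^{\mu\nu}=0$, and the usual argument [19] gives a local solution for physical data.

*Equations.* Use Gaussian coordinates, $ds^2=-dt^2+h(t)$, and now let $R=e^{H_\Lambda t}$. Let $e_i$ be an orthonormal frame for $R^{-2}h$, parallel along $\partial_\tau$ in the metric $R^{-2}ds^2$. Put $\Gamma_{ijl}=\langle\nabla_{e_i}e_j,e_l\rangle$, and write $K_{ij}=H_\Lambda\delta_{ij}+\kappa_{ij}/R$. The frame form of the 3+1 equations (cf. [20]) is

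$$\begin{gathered}e_i'=-\kappa_{ij}e_j,\qquad \Gamma_{ijl}'\simeq e_j\kappa_{li}-e_l\kappa_{ji},\\ \kappa_{ij}'+\mathcal H(2\kappa_{ij}+\delta_{ij}{\rm tr}\,\kappa)\simeq e_i\Gamma_{ljl}-e_l\Gamma_{ijl},\\ U'+A_j(U)\,e_jU\simeq\mathcal HJU.\end{gathered} \tag{A1}$$

The momentum and Hamiltonian constraints are

$$e_i\kappa_{ij}\simeq e_j\,{\rm tr}\,\kappa,\qquad e_j\Gamma_{ljl}\simeq2\mathcal H\,{\rm tr}\,\kappa. \tag{A2}$$

Here $\simeq$ omits smooth functions of $\kappa,\Gamma,U,R^{-2}$, containing neither derivatives nor $\mathcal H$. In (7) and (8) the divergence becomes that of $R^{-2}h$, and the left sides gain the terms $D\,{\rm tr}\,\kappa$ and $Q\,{\rm tr}\,\kappa$.

The background is any initially expanding, axisymmetric Bianchi I solution with $v=0$ and $\bar B\ne0$ along the axis. For Bianchi I matter obeying the dominant and strong energy conditions, Wald's theorem [21] gives $|K-H_\Lambda I|\lesssim e^{-H_\Lambda t}$. So $\bar\kappa$ is bounded. The quantities $\bar e_i$, $\bar B$ and $\bar D$ solve linear equations with coefficients $\bar\kappa$, and hence have nondegenerate limits at $\tau_\infty$.

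Let $\psi$ be the deviation of $(e,\Gamma,\kappa,U)$ from this background, with $\|\psi(0)\|_{H^4}\le\epsilon$. Assume (16), with $\bar D$ in place of $D_0$.

*Highest norm.* Add to $\mathcal N^2$ the integrals of $|e|^2+|\kappa|^2+\frac12|\Gamma|^2$, where in this paragraph these symbols stand for $\partial^\alpha$ of the deviations. Up to terms that integrate to $O(\mathcal N^2)$, (A1) gives

$$\kappa_{ij}\kappa_{ij}'+\tfrac12\Gamma_{ijl}\Gamma_{ijl}'=-e_l(\kappa_{ij}\Gamma_{ijl})+\kappa_{ij}\,e_i\Gamma_{ljl}-\mathcal H\left[2|\kappa|^2+({\rm tr}\,\kappa)^2\right].$$

The first term integrates to $O(\mathcal N^2)$. In the second we integrate by parts, use the first constraint (A2), integrate by parts again, and use the second constraint. The result is $2\mathcal H\int({\rm tr}\,\kappa)^2+O(\mathcal N^2)$. Since $({\rm tr}\,\kappa)^2\le3|\kappa|^2$, the terms with $\mathcal H$ total at most $\mathcal H\int|\kappa|^2$. The matter estimate is unchanged, so (18) holds again.

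The same computation bounds every higher Sobolev norm on finite intervals of $t$. By local existence, the solution continues while (16) holds with strict inequalities.

*Low norms.* The equations for $e,\Gamma,B,M$ do not contain $\mathcal H$, and the $\mathcal H$ term for $\kappa$ is damping. As in (19), the deviations of all these fields are $O(\epsilon^{4/5})$ in $W^{1,\infty}$. Estimate (20) is unchanged, and it gives $|Q\,{\rm tr}\,\kappa|\lesssim\epsilon^{2/5}R^{-23/20}$. So the bound on $Q$ in (21) persists. Gronwall's inequality gives $|D-\bar D|\lesssim\epsilon^{2/5}$.

The continuity argument thus closes, and (22) holds with $\bar D\bar B$ in place of $D_0B_0$. Either the fluid cavitates, or the solution is global with $Q\to0$ and hence $\mathcal C=0$.

*Genericity.* Near the background, $h$, $K$ and the divergence-free density $\sqrt h\,B$ can be chosen freely. The constraints then define $\mathcal E$ and $M$. They determine $n$ by the analytic implicit function theorem, since $\partial\mathcal E/\partial n=\bar n>0$ on the background. Thus $\mathcal C$ is analytic along segments in a convex neighbourhood of these free data.

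It is not identically zero. Adding $s\sin kz$ to $K_{xz}$ and $s\cos kz$ to $B_x$ makes $M$ a nonzero multiple of $s\cos kz\;e_x$. Then $c=M\cdot B/n$ has one sign, so $\mathcal C\neq0$. Consequently $\mathcal C\ne0$ is open and dense near the background.

*Lifetime.* For a smooth family of data depending on $\epsilon$, the remainder $r$ satisfies the linearizations of (A1) and (A2) with errors $O(\epsilon^2R^2)$ in $H^3$. No factor $\mathcal H$ appears in these errors, because all terms containing $\mathcal H$ are linear. The energy estimate above again gives (25), and hence (26) with $D_0B_0$ replaced by $\lim\bar D\bar B$.

To see that $q$ can be nonzero, perturb only $\kappa$ among the free data at a late time $\tau_1$, by $R_1^{-2}\,{\rm diag}(1,1,-2)\sin kz$. The linearized constraints give $\max|Q_1(\tau_1)|\gtrsim1$ and $\|\psi_1(\tau_1)\|_{H^4}\lesssim R_1$. Therefore $q=Q_1(\tau_1)+O(1/R_1)$, which is nonzero for large $R_1$. Evolving back to $t=0$ gives the required linearized data.

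**Theorem 5.** *Sufficiently small smooth perturbations of these Einstein–MHD solutions either exist for all time, with $\mathcal C=0$ and $|v|\lesssim\epsilon^{2/5}$, or cavitate at finite time while the metric remains smooth. Cavitation occurs for an open dense set of smooth data near the background. Outside a proper subspace of linearized perturbations, the lifetime is given by (26) with $D_0B_0$ replaced by $\lim\bar D\bar B$.*

In the cavitating case, $\rho\to0$ within finite proper time along one of the normal geodesics. The maximal development with $\rho>0$ is then future geodesically incomplete.
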